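# Quadrupole and Octupole Moments of the Baryon Decuplet to First Order in the Quark Masses

Claude

*Autonomous unpublished manuscript*

**Abstract**

The electric quadrupole and magnetic octupole moments of the decuplet baryons are obtained in chiral perturbation theory through terms linear in the quark masses, including their logarithms. For the quadrupole moment this requires two loops, which reduce to a single integral with explicit weights. The $SU(6)$ cancellation of the leading quadrupole logarithm is shown to persist at two loops, for arbitrary meson masses. For the octupole moment every two-loop graph vanishes to this order. Its leading non-analytic term is instead a one-loop effect, fixed by Wigner rotations and by one $f$-wave coupling. We give this term and its first correction in closed form.

---

A spin-$\frac32$ baryon can show its deformation through two moments that the nucleon lacks, the electric quadrupole $Q$ and the magnetic octupole $O$. Both have been studied on the lattice [1] and in models [2]. Their dependence on the quark masses is governed by the Goldstone boson cloud and can be calculated without a model.

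Butler, Savage and Springer [3] found the leading chiral logarithm of $Q$ and noticed that its coefficient vanishes for $SU(6)$ couplings. They found no one-loop contribution to $O$, and expected its first correction at two loops. The heavy baryon calculation was revisited in [4,5], and the magnetic dipole moments were taken one order further in [6]. The authors of [6] found no loop correction to $O$ and noted that one would require a complete fifth-order calculation of the current. The closest work to ours is the covariant one-loop analysis of [7,8]. It includes recoil corrections to both moments, but uses one particular meson–decuplet vertex and contains no two-loop graphs.

Here both moments are completed through order $p^2$, where $p$ is a meson mass or the octet–decuplet splitting. This is order $p^5$ in the current for $Q$ and order $p^6$ for $O$. The covariant calculations are complete through order $p$ for $Q$, and leave out a coupling that enters $O$ at order $p$. The results are eqs. (15) and (19). We do not revisit the dipole moments.

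We use heavy baryon chiral perturbation theory [9] with exact isospin. Quark masses and splittings within a multiplet count as $p^2$. The external baryon $B$ has mass $M$, an intermediate baryon has mass $M_n=M+\delta_n$, and $P_n$ projects onto it. Charges in units of $e$ are $e_B,e_n,e_\phi$. The scale $\Lambda=4\pi f$, with $f=132$ MeV, also serves as the renormalisation scale. Formulae are derived for stable baryons and continued in the masses to the resonance pole. The expansion does not hold arbitrarily close to a decay threshold.

In the notation of [10], $Q=eG_{E2}(0)/M^2$ and $O=eG_{M3}(0)/2M^3$. Equivalently, the Breit frame current is

$$
j^0=e\,e_B-\tfrac16Q\,T(\mathbf q,\mathbf q)+\dots,\qquad 
\boldsymbol\epsilon\cdot\mathbf j=i\Big[\tfrac23\mu\,\mathbf J\cdot\mathbf h-\tfrac13O\,T(\mathbf h,\mathbf q,\mathbf q)\Big]+\dots,
\tag{1}
$$

where $\mathbf h=\mathbf q\times\boldsymbol\epsilon$. The tensors $T^{ij}$ and $T^{ijk}$ are the symmetric traceless parts of $J^iJ^j$ and $J^iJ^jJ^k$. We write $[Y]_2$ and $[Y]_3$ for their coefficients in the matrix element of $Y$ in the baryon $B$.

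The leading one-meson interaction is $X^{ia}\partial_i\phi^a/f$. The decuplet and transition blocks of $X^{ia}$ are $-\mathcal H/3$ and $-\mathcal C/2$ times those of the quark operator $\sum\sigma^i\lambda^a/\sqrt2$. The octet block is the usual $D,F$ coupling, equal to $g_A\sigma^i\tau^a/\sqrt2$ for nucleons and pions.

The matrix $X^i_\phi$ for emitting a meson $\phi$ has elements $g_{n\phi}U^i$ from $B$ to $n$. Here $U=\frac23J$ for a decuplet state and $U=S$, the transition spin with $S^{i\dagger}S^i=1$, for an octet state. Apart from a scalar,

$$
U^{i\dagger}U^j=i\,b_n\epsilon^{ijk}J^k+c_nT^{ij},\qquad (b,c)_{8}=(\tfrac13,-\tfrac13),\quad (b,c)_{10}=(\tfrac29,\tfrac49).
\tag{2}
$$

With $SU(3)$ couplings, the sum of $e_\phi g_{n\phi}^2$ over a multiplet and over the charged pions or kaons is $\mathcal C^2\rho_\phi$ for the octet and $\mathcal H^2\rho_\phi/3$ for the decuplet. The weights are $\rho_\pi=\frac23I_z$ and $\rho_K=e_B-\frac23I_z$ [3,5].

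The basic loop functions are

$$
\mathcal G(\omega,m)=\log\frac{m^2}{\Lambda^2}+2\omega\!\int_0^\infty\!\frac{d\lambda}{\mathcal D},\qquad 
\mathcal F(\omega,m)=\omega\,\mathcal G-2m^2\!\int_0^\infty\!\frac{d\lambda}{\mathcal D},
\tag{3}
$$

with $\mathcal D=\lambda^2+2\omega\lambda+m^2-i0$, so that $\mathcal F(0,m)=-\pi m$. In these conventions the known leading loops [3,7,8] are

$$
\mu^{\rm loop}=\frac{3e}{\Lambda^2}\sum_{n,\phi}e_\phi g_{n\phi}^2b_n\,\mathcal F(\delta_n,m_\phi),\qquad 
Q^{\rm loop}=-\frac{2e}{\Lambda^2}\sum_{n,\phi}e_\phi g_{n\phi}^2c_n\,\mathcal G(\delta_n,m_\phi).
\tag{4}
$$

We first decide which two-loop graphs matter. With $L$ loops and leading vertices, a graph contributes at order $p^{2L-2}$ to $Q$ and $p^{2L-3}$ to $O$. We therefore need the two-loop graphs with leading vertices and, for $O$, those with one second-order baryon vertex. Three loops, and two loops with an anomalous vertex, are of higher order.

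Erase the baryon line, so that the mesons fall into connected clusters. A cluster with $r$ legs on the baryon line needs at least $r-1$ loops, and $r$ is even. Every cluster thus has two legs. Call $\mathbf q$, $\boldsymbol\epsilon$ and the momenta of a cluster containing the photon *active*, and call the other mesons *spectators*.

Static propagators depend only on energies, so the baryon line is a polynomial in three-vectors. After averaging over spectator directions it is a rotationally invariant combination of spin operators and active vectors. Its spin rank cannot exceed its degree in those vectors, and parity makes the degree even. A leading vertex holds at most one three-vector, either $\boldsymbol\epsilon$ or the momentum of an attached meson. A second-order vertex holds at most two.

If the photon is on the baryon line, the degree is at most three, hence at most two. If it is on a cluster, the degree can reach four only when both cluster legs end on leading vertices and the second-order vertex holds two baryon momenta. That vertex is the kinetic energy, which is independent of spin, so the rank is still at most two. Therefore **no two-loop graph contributes to the octupole moment through order $p^2$.**

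For $Q$ the photon is a scalar potential and all vertices are leading. Rank two then requires the photon to be on a cluster whose legs both carry the derivative at an axial vertex. The second loop is inside the cluster, or is a tadpole on an axial vertex, or is a spectator joining two more axial vertices. Loops inside the cluster renormalise the meson mass and residue and generate its form factor. The form factor multiplies $T(\mathbf q,\mathbf q)$ by $1+O(q^2)$ and leaves the moment unchanged.

The one-loop graphs are best classified covariantly, with infrared regularisation [11]. There are four classes:

1. triangles, with the photon on the meson and an intermediate baryon pole;
2. graphs with the photon on the baryon, together with wavefunction renormalisation;
3. graphs with a photon–meson–baryon contact vertex;
4. meson bubbles ending on a two-meson contact vertex, and tadpoles.

Changing a vertex off shell cancels a propagator and only moves terms into classes 3 and 4. In classes 1 and 2 we may thus use any vertices that are correct on shell.

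Class 3 does not contribute. In the rest frame of the external baryon next to the one-meson vertex, that vertex is odd in the meson three-momentum. The contact vertex must supply a further power, giving $\int d^4k\,\mathbf k^2/(k^2k^0)\sim p^3$. The dependence on $q$ is polynomial, so this estimate holds for every form factor.

Class 4 starts with $m_\phi^2\log m_\phi^2$. The meson pair in a bubble is antisymmetric in flavour, and so lies in $8\oplus10\oplus\overline{10}$. Only the octet occurs in $10\otimes\overline{10}$, and it occurs once, so the weight is $\rho_\phi$. Tadpoles come from the double commutator of the meson field with the charge matrix and have the same weight. Adding the tree graphs gives

$$
Q^{\rm ct}=e_B\big(Q_0+a_0\,{\rm tr}\,m_q\big)+(m_s-\hat m)\big(a_1+a_2N_s+a_3e_BN_s\big)+\kappa_Q\!\sum_{\phi=\pi,K}\!\rho_\phi\, m_\phi^2\log\frac{m_\phi^2}{\Lambda^2},
\tag{5}
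$$

where $N_s$ counts strange quarks. The octupole has a term $O^{\rm ct}$ of the same form with its own constants. Below, polynomials and terms $\rho_\phi m_\phi^2\log m_\phi^2$ are absorbed into (5).

We now sum the static graphs for the quadrupole moment, using the spectral method of the Chew–Low model that Miyazawa applied to the nucleon magnetic moment [12]. Let $d(t)$ be the Euclidean meson propagator at separation $t$, and apply a potential $Ve^{i\mathbf q\cdot\mathbf x}$.

Combine the two meson denominators with a Feynman parameter $x$. The meson line then acquires a factor $-ee_\phi Vt$, and the product of its two momenta contains $-x(1-x)q_iq_j$. It therefore supplies $\frac16ee_\phi V\,t\,d(t)\,q_iq_j$. Comparing the second-order energy shift with (1) gives

$$
Q^{\rm static}=\frac e{f^2}\sum_\phi e_\phi\int_0^\infty\!dt\;t\,d(t)\,\big[X^{i\dagger}_\phi(t)X^j_\phi(0)\big]_2 ,
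\tag{6}
$$

where the baryon is dressed by spectators.

Insert a complete set of states and use $\int dt\,t\,d(t)e^{-\delta t}=-\mathcal G(\delta,m)/8\pi^2$, which holds up to a divergent constant. The one-baryon states reproduce (4) with corrected masses and couplings. Together with the tadpoles and the meson residue, these are the physical masses and on-shell amplitudes.

The remaining states contain a baryon $n$ and a spectator $a$ of energy $E$ and momentum $\mathbf k$. First-order perturbation theory gives the matrix element of $X^j_\phi$ to such a state as $-ik_l\mathcal A^{j,la}_\phi/f$, with

$$
\mathcal A^{j,la}_\phi=\sum_r\left(\frac{X^{la}P_rX^j_\phi}{E+\delta_n-\delta_r}-\frac{X^j_\phi P_rX^{la}}{E+\delta_r}\right).
\tag{7}
$$

The spectator phase space is $\delta_{ll'}\,|\mathbf k|^3dE/12\pi^2$. The irreducible two-loop term is therefore

$$
Q^{(2)}=-\frac{8e}{3\Lambda^4}\sum_{\phi,a,n}e_\phi\int_{m_a}^\infty\!dE\,(E^2-m_a^2)^{3/2}\,\mathcal G(\delta_n+E,m_\phi)\,\big[\mathcal A_\phi^{i,la\dagger}P_n\mathcal A_\phi^{j,la}\big]_2 .
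\tag{8}
$$

The dagger acts on the matrices and not on the denominators. The pion weights for the $\Delta$ are worked out in the appendix.

Two subtractions are implicit here. The constant dropped from $\mathcal G$ multiplies, by completeness, the equal-time product $X^\dagger X$ in the dressed state. It thus renormalises the tree quadrupole operator, both on its own and inside the loop (13) below.

The $E$ integral is defined by cutting it off and discarding powers and logarithms of the cutoff in units of $\Lambda$. At large $\omega$,

$$
\mathcal G=\log\frac{4\omega^2}{\Lambda^2}+\frac{m^2}{2\omega^2}\Big(\log\frac{4\omega^2}{m^2}-1\Big)+\dots,
$$

while the weight in (8) falls as $E^{-2}$. The discarded terms are therefore polynomials, apart from $m_\phi^2\log m_\phi^2$ times an $SU(3)$ symmetric sum over $a$ and $n$. All have the form (5).

Next come the recoil corrections to the triangle. For an octet baryon the numerator between the Rarita–Schwinger spinors is $k_{2\alpha}k_{1\beta}(\not p_n+M_n)(k_1+k_2)^\mu$. Introduce Feynman parameters $x_1,x_2$ for the mesons and $z=\lambda/M$ for the baryon. At $q^2=0$ the denominator is $\mathcal D$, with

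$$
\omega=\omega_n\equiv\frac{M_n^2-M^2-m_\phi^2}{2M}.
$$

With $P=p+p'$ and $A=(1-z)M+M_n$, the shifted numerator is

$$
(L_\alpha+x_1q_\alpha)(L_\beta-x_2q_\beta)(A-\not L)(2L^\mu+zP^\mu).
$$

The $L$ integral replaces $1$ by $1/\mathcal D$ and $L^\mu L^\nu$ by $\frac12g^{\mu\nu}\log\mathcal D$. The quartic term is of order $p^3$. Four structures remain, and the identities of [10] give their values of $(G_{E2},G_{M3})$:

$$
\begin{aligned}
q_\alpha q_\beta P^\mu&:\ (-4M^3,0), & g_{\alpha\beta}P^\mu&:\ (2M,0),\\
q_\alpha g^\mu_\beta-q_\beta g^\mu_\alpha&:\ (-2M,0), & q_\alpha q_\beta\gamma^\mu&:\ (-2M^2,-2M^2).
\end{aligned}
$$

Average over $x_1+x_2=1-z$ and fix the common normalisation from (4). The result is

$$
\begin{aligned}
G_{E2}&=-\frac{e_\phi g_{n\phi}^2}{\Lambda^2}\int_0^\infty\!dz\,(1-z)\Big\{\frac{2M^3Az(1-z)^2}{3\mathcal D}+\Big[MA(2z-1)-\tfrac13M^2(1-z)^2\Big]\log\mathcal D\Big\},\\
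G_{M3}&=\frac{e_\phi g_{n\phi}^2M^2}{3\Lambda^2}\int_0^\infty\!dz\,(1-z)^3\log\mathcal D .
\end{aligned}
\tag{9}
$$

Up to terms absorbed in (5), the $\lambda$ integrals are

$$
\int\frac{(\lambda,\ \lambda^2,\ \lambda^3)}{\mathcal D}=\tfrac12\big(-\mathcal G,\ \ \mathcal F+\omega\mathcal G,\ \ -3\omega\mathcal F-\omega^2\mathcal G\big),\qquad 
\int(1,\ \lambda)\log\mathcal D=(-\mathcal F,\ \omega\mathcal F),
$$

and $(\omega^2-m^2)\mathcal G=\omega\mathcal F$ in the same sense. Expanding the first line of (9) gives

$$
\frac{G_{E2}}{M^2}=\frac{2e_\phi g_{n\phi}^2}{3\Lambda^2}\Big[\Big(1+\frac{\delta_n+7\omega_n}{2M}+\frac{6\delta_n^2}{M^2}\Big)\mathcal G+\frac{3\delta_n}{2M^2}\mathcal F\Big].
$$

Using $\omega_n=\delta_n+(\delta_n^2-m_\phi^2)/2M$ in the prefactor, we obtain

$$
Q^{\rm tri}=-\frac{2e}{\Lambda^2}\sum_{n,\phi}e_\phi g_{n\phi}^2c_n\Big[\Big(\frac{M_n}{M}\Big)^4\mathcal G(\omega_n,m_\phi)+\frac{13\,\delta_n}{4M^2}\,\mathcal F(\omega_n,m_\phi)\Big].
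\tag{10}
$$

Equation (10) also holds for intermediate decuplet baryons. Through order $1/M$ the on-shell vertex is $\mathbf U\cdot(\mathbf k-k^0\bar{\mathbf p}/M)$ for either spin, where $\bar{\mathbf p}$ is the mean baryon momentum. The rank-two part of the graph then depends on the intermediate spin only through $c_n$. At order $1/M^2$ the decuplet splittings may be set to zero, which leaves only terms of the form (5).

In (10) all masses are physical, and $g_{n\phi}/f$ is the physical $p$-wave amplitude in the rest frame of $B$. It therefore includes the one-baryon part of (6).

The graphs of class 2 start at order $p^2$, so each baryon can be given a fixed velocity, as for heavy meson form factors [13]. Let the baryon travel for Euclidean times $s$ and $s'$ before and after the photon vertex, and put $t=s+s'$ and $\sigma=-d'(t)/t$. The two directions differ by an angle $\theta$, with $\theta^2=-\mathbf q^2/M^2$. Project the meson line $-\partial_\mu\partial_\nu d=\delta_{\mu\nu}\sigma+x_\mu x_\nu\sigma'/t$ onto the two rest frames. Up to terms proportional to $\delta_{ij}\mathbf q^2$, which do not affect the moments, it becomes

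$$
\delta_{ij}\,\sigma+\frac{q_iq_j}{M^2}\Big(\frac\sigma2+\frac{ss'}{t}\sigma'\Big).
$$

Integrate this against $e^{-\delta_ns-\delta_{n'}s'}$, with $s=ut$, and use

$$
16\pi^2\!\int dt\,t\,\sigma e^{-\delta t}=\mathcal W(\delta)\equiv m_a^2\log\frac{m_a^2}{\Lambda^2}-2\delta\,\mathcal F(\delta,m_a).
$$

With $\delta_u=u\delta_n+(1-u)\delta_{n'}$, the two terms give

$$
W^a_{n'n}=\int_0^1\!du\,\mathcal W(\delta_u),\qquad 
R^a_{n'n}=\int_0^1\!du\,\Big[\tfrac12\mathcal W-u(1-u)\big(2\mathcal W+\delta_u\mathcal W'\big)\Big].
\tag{11}
$$

In particular, $R^a_{nn}=\frac16\big[m_a^2\log(m_a^2/\Lambda^2)+2\delta_n^2\mathcal G\big]$.

The first function dresses a tree operator $\Gamma$ without changing its rank:

$$
\mathcal S(\Gamma)=\frac1{\Lambda^2}\sum_{a,n}\Big(\sum_{n'}W^a_{n'n}X^{la}P_{n'}\Gamma P_nX^{la}-W^a_{nn}\,\Gamma P_B\,X^{la}P_nX^{la}\Big).
\tag{12}
$$

The second turns a charge into a quadrupole and a dipole into an octupole. Let $\hat{\boldsymbol\mu}$, $\hat Q^{ij}$ and $\hat O^{ijk}$ be the tree operators. The first two include octet–decuplet transitions, and the decuplet blocks are $\frac23\mu_n\mathbf J$, $Q_0e_nT^{ij}$ and $O_0e_nT^{ijk}$. Comparison with (1) gives

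$$
Q^{\rm soft}=\big[\mathcal S(\hat Q^{ij})\big]_2-\frac{6e}{\Lambda^2M^2}\sum_{a,n}e_nR^a_{nn}\big[X^{ia}P_nX^{ja}\big]_2,
\tag{13}
$$

$$
O^{\rm soft}=\big[\mathcal S(\hat O^{ijk})\big]_3-\frac{3}{\Lambda^2M^2}\sum_{a,n,n'}R^a_{n'n}\big[X^{ia}P_{n'}\hat\mu^jP_nX^{ka}\big]_3 .
\tag{14}
$$

The transverse electric quadrupole transition does not enter. By Siegert's theorem its term linear in $q$ carries an extra factor of $\delta_n$.

All graphs for the quadrupole moment are now accounted for:

$$
\boxed{\,Q_B=Q^{\rm ct}+Q^{\rm tri}+Q^{\rm soft}+Q^{(2)}+O(p^3)\,}
\tag{15}
$$

with the four terms given by (5), (10), (13) and (8).

This result extends the cancellation noticed in [3]. Take $SU(6)$ couplings, so that $X$ is a one-quark operator, and keep the baryons degenerate. We use the commutator form of chiral loops familiar from large-$N_c$ QCD [14]. In (8) the amplitude becomes $\mathcal A^j=[X^{la},X^j_\phi]/E$, again a one-quark operator. The sum over $n$ is unweighted, and a meson and its antiparticle enter with opposite charges. Together they give the commutator $[\mathcal A^{i\dagger},\mathcal A^j]$. This is a one-quark operator and so has no spin-two part.

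The one-baryon part of (6) is likewise a commutator of corrected couplings. The spectator correction to a coupling is $-\sum_a\mathcal W(0)\,[X^{la},[X^{la},X_\phi]]/2\Lambda^2$, and tadpoles only rescale it. Both are one-quark operators. Hence **in the $SU(6)$ limit the static meson-cloud contribution to $Q$ vanishes through two loops, for arbitrary $m_\pi$, $m_K$ and $m_\eta$.** A nonzero moment must come from baryon mass splittings, recoil or local operators, including local corrections to the couplings.

For the octupole moment only the decuplet triangle remains to be computed. Parity requires a one-meson vertex to be odd in three-momenta. Two linear vertices give at most rank two, and propagator corrections are independent of spin. Rank three therefore first arises from a cubic vertex of rank at least two.

Between spin-$\frac32$ states there are exactly two on-shell couplings, $p$-wave and $f$-wave [15]. In the Breit frame of the two baryons we write them as

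$$
V=\tfrac23\Big[\mathbf J\cdot\mathbf k+\frac{\zeta}{M^2}\,T(\mathbf k,\mathbf k,\mathbf k)\Big],
\tag{16}
$$

which defines $\zeta$. The transition vertex is pure $p$-wave. In a general frame the Wigner rotations of the two spins add

$$
-\frac{i}{4M^2}\{\mathbf J\cdot(\mathbf p'\times\mathbf p),V\}.
$$

The coefficient can be read from $\bar u'u\propto1-i\boldsymbol\sigma\cdot(\mathbf p'\times\mathbf p)/4M^2$. The other effects of the boost have rank one.

Let the mesons carry $\mathbf k_{1,2}=\boldsymbol\ell\mp\mathbf q/2$. At both vertices $\mathbf p'\times\mathbf p=-\mathbf v/2$, where $\mathbf v=\mathbf k_2\times\mathbf k_1=\mathbf q\times\boldsymbol\ell$. Commuting $\mathbf J$ past another operator lowers the rank, so the four Wigner terms add. The rank-three part of a product of $J^i$ and $T^{jkl}$ is half their commutator. The product of the two vertices thus contains

$$
ib_n\,\mathbf J\cdot\mathbf v+\frac{ic_n}{2M^2}\,T(\mathbf v,\mathbf k_1,\mathbf k_2)+\frac{3ib_n\zeta_n}{M^2}\big[T(\mathbf v,\mathbf k_1,\mathbf k_1)+T(\mathbf v,\mathbf k_2,\mathbf k_2)\big],
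\tag{17}
$$

with $\zeta_n=\zeta$ for the decuplet and $\zeta_n=0$ for the octet. This is multiplied by the meson current $2\boldsymbol\epsilon\cdot\boldsymbol\ell$.

Combine the denominators and shift $\boldsymbol\ell=\mathbf L+y\mathbf q$, with $|y|\le\frac12$. Terms quartic in $\mathbf L$ average to zero against the symmetric traceless $T^{ijk}$. In the others $\mathbf k_{1,2}\to(y\mp\frac12)\mathbf q$, and the $\mathbf L$ integral is the same as for the dipole term. The averages of $y^2-\frac14$ and $2y^2+\frac12$ are $-\frac16$ and $\frac23$. The current is therefore proportional to

$$
b_n\,\mathbf J\cdot\mathbf h+\frac{1}{M^2}\Big(2b_n\zeta_n-\frac{c_n}{12}\Big)T(\mathbf h,\mathbf q,\mathbf q).
$$

By (1), each intermediate state contributes at leading order in the ratio

$$
\frac{M^2O^{\rm loop}}{\mu^{\rm loop}}=\frac{c_n}{6b_n}-4\zeta_n=\begin{cases}-\frac16&\text{octet},\\[2pt] \frac13-4\zeta&\text{decuplet}.\end{cases}
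\tag{18}
$$

The octet value agrees with the independent covariant result (9), whose expansion also gives the next term, a factor $1+3\delta_n/M$ multiplying $\mathcal F(\omega_n,m_\phi)$. For the decuplet the next term is of the form (5). Since two-loop graphs are absent,

$$
\boxed{\,O_B=O^{\rm ct}+\frac{e}{\Lambda^2M^2}\sum_{n,\phi}e_\phi g_{n\phi}^2\Big(\frac{c_n}{2}-12b_n\zeta_n\Big)\Big(\frac{M_n}{M}\Big)^3\mathcal F(\omega_n,m_\phi)+O^{\rm soft}+O(p^3)\,}
\tag{19}
$$

Through order $p$, with $\delta$ the octet mass minus the decuplet mass, this is simply

$$
O_B=e_BO_0-\frac{e}{6\Lambda^2M^2}\sum_{\phi=\pi,K}\rho_\phi\Big[\mathcal C^2\mathcal F(\delta,m_\phi)+\frac{4\pi}{9}(1-12\zeta)\,\mathcal H^2m_\phi\Big].
\tag{20}
$$

The neutral baryons have no counterterm at this order. With degenerate baryons and $SU(6)$ couplings the recoil terms cancel, and only the $f$-wave term survives in the loop.

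The coupling $\zeta$ cannot be neglected. The vertex $\epsilon^{\mu\nu\rho\sigma}\bar u'_\mu u_\nu p_\rho k_\sigma$ used in [7,8] has $\zeta=0$. The conventional vertex $\bar u'^\alpha\gamma_5u_\alpha$ has Breit frame elements proportional to $1$ and $\frac13(1+\mathbf k^2/M^2)$ for $J_z=\frac32$ and $\frac12$. Since $T^{zzz}=\frac3{10}$ and $-\frac9{10}$ in these states, it has $\zeta=-\frac12$. The two vertices have the same static limit, yet their decuplet loops in (20) differ by a factor of seven. A covariant one-loop calculation thus does not fix the leading non-analytic term until $\zeta$ is known.

Several of our one-loop terms can be checked against eqs. (43)–(45) of [8]. Their $\Delta$ loop has the ratio $\frac13$, as (18) requires for $\zeta=0$. Its quadrupole term is proportional to $\log m^2-\pi m/2M$, which is the expansion of $\mathcal G(-m^2/2M,m)$ in (10).

For the nucleon loop take the $\Delta^+$ at $m_\pi=0$, with a Dirac nucleon and tree values $G_{E2}=G_{M3}=1$, and put $\xi=\delta/M$. Relative to their leading terms, our imaginary parts are

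$$
Q:\ \ 1+4\xi+\big(\tfrac{37}4+2+9\big)\xi^2,\qquad\quad O:\ \ 1+\big(\tfrac72-4-18\big)\xi .
$$

The three entries in each bracket come from the triangle, the $R$ term and wavefunction renormalisation. Expanding the polynomials of [8] gives $1+4\xi+\frac{81}4\xi^2$ and $1-\frac{37}2\xi$, in agreement.

In conclusion, both higher moments of the decuplet are now determined through first order in the quark masses, in terms of the constants of the chiral Lagrangian. The quadrupole moment contains one irreducible two-loop integral, which vanishes in the $SU(6)$ limit. The octupole moment is a one-loop quantity to this order, and its leading non-analytic term is tied to that of the dipole moment by (18).

We have made no numerical fit, because the constants in (5), the coupling $\zeta$ and the $SU(3)$ breaking in the decuplet couplings are not adequately known. The terms (5) cancel in second differences along $\Delta^-,\Sigma^{*-},\Xi^{*-},\Omega^-$ and along $\Delta^0,\Sigma^{*0},\Xi^{*0}$. These combinations isolate the loops and are natural targets for lattice calculations.

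## Appendix

We evaluate the weight in (8) for an external $\Delta$ when both mesons are pions. In the two-flavour theory this is the entire weight.

Let $U_{nr}$ be $\sigma$, $\frac23J$, $S$ or $S^\dagger$, according to the states it connects, and use the same matrices for isospin. Then $X^{ia}_{nr}=\gamma_{nr}U^i_{nr}U^a_{nr}/\sqrt2$, with $\gamma_{NN}=g_A$, $\gamma_{N\Delta}^2=2\mathcal C^2$ and $\gamma_{\Delta\Delta}=-\mathcal H$. Define recoupling coefficients by

$$
U^l_{rn}U^l_{nr}=K,\qquad U^l_{\Delta r'}U^i_{r'n}U^l_{nr}=x\,U^i_{\Delta r},\qquad 
U^l_{\Delta r'}U^i_{r'n}U^j_{nr}U^l_{r\Delta}=iy_1\epsilon^{ijk}J^k+y_2T^{ij}+{\rm scalar}.
$$

Their values follow from (2) and the angular momentum commutators. Entries that are not needed are left blank.

| $r'\,n\,r$ | $K$ | $x$ | $y_1$ | $y_2$ |
|---|---|---|---|---|
| $\Delta\Delta\Delta$ | $5/3$ | $11/9$ | $22/81$ | $4/27$ |
| $N\Delta\Delta$ | | $-2/3$ | $-10/27$ | $-2/9$ |
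| $\Delta\Delta N$ | | $-10/9$ | $-10/27$ | $-2/9$ |
| $N\Delta N$ | $2$ | $1/3$ | | $0$ |
| $\Delta N\Delta$ | $1$ | $-2/3$ | $11/27$ | $-1/9$ |
| $NN\Delta$ | | $1$ | $2/9$ | $-2/3$ |
| $\Delta NN$ | | $5/3$ | $2/9$ | $-2/3$ |
| $NNN$ | $3$ | $2$ | | $0$ |

The sum over pion charges selects isospin rank one, and the moment selects spin rank two. Squaring (7), the weight $w_n=\sum_{\phi,a}e_\phi[\mathcal A^\dagger P_n\mathcal A]_2$, summed over the isospin multiplet $n$, is

$$
w_n=\frac{I_z}{2}\sum_{r',r}\gamma_{\Delta r'}\gamma_{r'n}\gamma_{nr}\gamma_{r\Delta}\left[\frac{\delta_{rr'}K^2b_rc_r}{(E+\delta_n-\delta_r)^2}-\frac{2x^2b_rc_r}{(E+\delta_{r'})(E+\delta_n-\delta_r)}+\frac{y_1y_2}{(E+\delta_{r'})(E+\delta_r)}\right].
$$

With $\delta=M_N-M_\Delta$ this gives

$$
\frac{w_\Delta}{I_z}=\frac{64\,\mathcal H^4}{6561E^2}+\frac{8\,\mathcal C^2\mathcal H^2}{729E}\Big(\frac7{E+\delta}+\frac{25}{E-\delta}\Big)+\frac{4\,\mathcal C^4}{81}\Big(\frac1{E^2-\delta^2}-\frac{18}{(E-\delta)^2}\Big),
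$$

$$
\begin{aligned}
\frac{w_N}{I_z\,\mathcal C^2}={}&\frac{\mathcal H^2}{729}\Big(\frac{72}{(E+\delta)^2}-\frac{64}{E(E+\delta)}-\frac{33}{E^2}\Big)
+\frac{2g_A\mathcal H}{81}\Big(\frac8{(E+\delta)^2}+\frac{12}{E(E+\delta)}-\frac{25}{E^2}\Big)\\
&+\frac{g_A^2}{9}\Big(\frac8{E(E+\delta)}-\frac9{E^2}\Big).
\end{aligned}
$$

At $\delta=0$ both factorise:

$$
E^2w_\Delta=\frac{4I_z}{6561}(4\mathcal H^2-9\mathcal C^2)(4\mathcal H^2+153\,\mathcal C^2),\qquad 
E^2w_N=-\frac{I_z}{9}\,\mathcal C^2\Big(g_A+\frac59\mathcal H\Big)^2 .
$$

They vanish at the $SU(6)$ point, $4\mathcal H^2=9\mathcal C^2$ and $\mathcal H=-\frac95g_A$. This checks the coefficients against the commutator argument in the text.
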